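# A Short Proof of the $\pi_2$-Diffeomorphism Finiteness Theorem for Universal Covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rong and Yao showed that closed $n$-manifolds with bounded sectional curvature, bounded diameter and $\pi_2=0$ have only finitely many universal covers up to diffeomorphism. We deduce this from the Cheeger–Fukaya–Gromov fibration theorem by two averages over $\operatorname{Spin}(n)$. Once the fibration is given, no metric, estimate or convergence argument is needed. The same proof applies when $\pi_2$ is finite, or merely a torsion group.

## 0. Introduction

Finiteness theorems bound the number of manifolds that can carry a metric with prescribed geometric bounds. The model for them is Cheeger's theorem.

**Theorem 0.1** ([Ch], [Pe]). *For $n,d,v>0$, the closed $n$-manifolds with*
$$|\sec_M|\le 1,\qquad \operatorname{diam}(M)\le d,\qquad \operatorname{vol}(M)\ge v$$
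*fall into finitely many diffeomorphism types.*

Fang–Rong and Petrunin–Tuschmann found that a topological hypothesis can replace the volume bound.

**Theorem 0.2** ([FR1], [FR2], [PT]). *For $n,d>0$, the closed simply connected $n$-manifolds with $|\sec_M|\le 1$, $\operatorname{diam}(M)\le d$ and finite $\pi_2(M)$ fall into finitely many diffeomorphism types.*

Lens spaces show that this fails if the fundamental group is unrestricted. Rong and Yao [RY, Theorem A] proved that, when $\pi_2(M)=0$, finiteness survives for the universal cover $\tilde M$, which may be noncompact. We give a short proof of their theorem, in a form that also contains Theorem 0.2.

**Theorem A.** *For $n,d>0$ there is a number $C(n,d)$ with the following property. The universal covers of the closed $n$-manifolds $M$ with*
$$|\sec_M|\le 1,\qquad \operatorname{diam}(M)\le d,\qquad \pi_2(M)=0$$
*fall into at most $C(n,d)$ diffeomorphism types. The same holds if $\pi_2(M)$ is only assumed to be a torsion group.*

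Like the earlier proofs, ours starts from the structure theory of collapse. Let $SF(M)$ be the oriented orthonormal frame bundle of an oriented manifold $M$, and let $Y$ be an $SO(n)$-manifold. A *nilpotent fibration* $f\colon SF(M)\to Y$ is a smooth $SO(n)$-equivariant fiber bundle such that

- the fiber is a compact nilmanifold $F$, and the structure group is the affine group $\operatorname{Aff}(F)$ (see §1a);
- each element of $SO(n)$ maps fibers to fibers by affine diffeomorphisms.

**Theorem 0.3** (Nilpotent fibrations; [Fu1], [Fu2], [CFG, §§2–4]). *Let $M_i$ be closed oriented $n$-manifolds with $|\sec_{M_i}|\le1$, $\operatorname{diam}(M_i)\le d$ and $\operatorname{vol}(M_i)\to0$. After passing to a subsequence, there is one closed smooth $SO(n)$-manifold $Y$ such that every $SF(M_i)$ admits a nilpotent fibration over $Y$.*

For this formulation see also [JL, Theorem 2.1] and [BT, Appendix B]. The manifold $Y$ is the equivariant limit of the frame bundles after the metrics have been smoothed [CFG, Theorem 1.12]. Changing the metric does not change $SF(M_i)$ as a principal bundle. We have left out the metric conclusions of the theorem because we do not use them.

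Theorems 0.1 and 0.3, which [RY] also takes as given, are our only geometric input. They reduce Theorem A to a statement of differential topology.

**Theorem B.** *Let $M_1,M_2$ be closed oriented $n$-manifolds, $n\ge3$, whose oriented frame bundles admit nilpotent fibrations over the same $SO(n)$-manifold $Y$. If $\pi_2(M_1)$ and $\pi_2(M_2)$ are torsion groups, then $\tilde M_1$ and $\tilde M_2$ are diffeomorphic.*

We first recall the argument of [RY]. Put $G=\operatorname{Spin}(n)$. The universal cover $P_i$ of $SF(M_i)$ is a principal bundle over $\tilde Y$ with a connected nilpotent structure group, and $\tilde M_i=P_i/G$. Rong and Yao divide $P_i$ by the maximal torus of the structure group and identify the quotient with $\tilde Y\times\mathbb R^m$. As in [FR1] and [PT], the hypothesis on $\pi_2$ then shows that the torus bundles over this base are equivalent.

These identifications ignore $G$, and the main work of [RY] is to restore equivariance, first on the base and then on the total space (Lemmas 2.7 and 2.8 there). This uses invariant metrics with bounds on all derivatives, smooth convergence on fundamental domains, an induction along a normal series, and the center of mass technique of [GK].

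We pass to a torus *subbundle* instead of a quotient. If the structure group is not a torus, it has a homomorphism onto $\mathbb R$. Averaging one real function over $G$ then splits off a line on which $G$ acts trivially. Repeating this gives
$$P_i\cong E_i\times\mathbb R^m\qquad\text{as $G$-manifolds},$$
where $E_i$ is a torus bundle over $\tilde Y$ itself. The action on this base does not depend on $i$, so there is nothing to conjugate there. A second average makes any isomorphism between two of the bundles $E_i$ equivariant. Neither average needs compactness of the base or closeness of the actions.

The individual steps have precedents.

- The use of frame bundles, and of $\pi_2$ to identify torus bundles, is due to [FR1] and [PT].
- Lemma 2.1 is the statement of [RY, Lemma 2.2]. We prove it here using the bundle of affine frames.
- Lemma 2.2 is an elementary case of Abels' global slice theorem [Ab]. Wang [Wa] recently applied that theorem to limits of universal covers, and obtained homeomorphism finiteness for noncollapsed universal covers under a lower sectional curvature bound.
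- The averaging in Lemma 2.3 is the classical uniqueness of lifts of group actions to torus bundles ([St], [HY]). For versions of that lemma in collapsing theory, see [PT] and [DL, Proposition 4.1].

Our contribution is to combine these steps so that no analysis is needed after Theorem 0.3. All three lemmas are proved in full.

Section 1 collects some standard facts. Section 2 contains the proofs of Theorems B and A.

## 1. Preliminaries

Manifolds are connected and without boundary unless constructed otherwise, and all maps and actions are smooth. For $n\ge3$, the group $G=\operatorname{Spin}(n)$ is compact and simply connected. It carries the Haar measure of mass one, and it acts on every $SO(n)$-manifold through $G\to SO(n)$. We write these actions on the left.

A principal bundle $P\to B$ is *$G$-equivariant* if $G$ acts on $P$, covering its action on $B$ and commuting with the right action of the structure group. A point counts as a torus.

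### a. Nilmanifolds and nilpotent groups

Let $F=N/\Gamma$, where $N$ is a simply connected nilpotent Lie group and $\Gamma$ is a cocompact lattice, and put $o=e\Gamma$. The Lie group $\operatorname{Aff}(F)$ consists of the maps
$$x\Gamma\longmapsto a\,\alpha(x)\Gamma,\qquad a\in N,\quad \alpha\in\operatorname{Aut}(N),\quad \alpha(\Gamma)=\Gamma .$$
Those with $\alpha=\mathrm{id}$ are the *translations*, and they act transitively. The stabilizer of $o$ is $\{\alpha:\alpha(\Gamma)=\Gamma\}$. It is discrete, because an automorphism of $N$ is determined by its values on finitely many generators of $\Gamma$. Hence evaluation at $o$ is a covering map $\operatorname{Aff}(F)\to F$.

**Lemma 1.1.** *A connected nilpotent Lie group $H$ is either a torus or admits a homomorphism onto $\mathbb R$.*

*Proof.* Write $H=N/\Lambda$ with $N$ simply connected and $\Lambda$ discrete and central. The span $\mathfrak v$ of $\log\Lambda$ lies in the center of the Lie algebra $\mathfrak n$. If $\mathfrak v=\mathfrak n$, then $N$ is a vector group and $\Lambda$ is a lattice, so $H$ is a torus. Otherwise $\mathfrak n/\mathfrak v$ is a nonzero nilpotent Lie algebra, so it has a homomorphism onto $\mathbb R$. This integrates to a homomorphism of $N$ onto $\mathbb R$ that vanishes on $\Lambda$. ∎

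### b. Lifting to universal covers

An action of a simply connected Lie group lifts uniquely to the universal cover. Applying this to a product of groups shows that commuting actions lift to commuting actions.

**Lemma 1.2.** *Let $f\colon X\to Y$ be a fiber bundle, equivariant under a simply connected Lie group $L$, and let $\tilde f\colon\tilde X\to\tilde Y$ be a lift of $f$.*

(1.2.1) *The map $\tilde f$ is an $L$-equivariant fiber bundle with connected fibers.*

(1.2.2) *If $L$ acts trivially on $Y$ and locally freely on $X$, and $\dim L=\dim X-\dim Y$, then the fibers of $\tilde f$ are the $L$-orbits.*

*Proof.* Over a ball $U\subset Y$, the space $\tilde X$ is the product of $U$ and a covering of the fiber, so $\tilde f$ is locally trivial. Its fibers are connected because $\tilde X$ is connected and $\pi_1(\tilde Y)=0$. The maps $(l,x)\mapsto \tilde f(lx)$ and $(l,x)\mapsto l\tilde f(x)$ lift the same map and agree when $l=e$, so they are equal. In (1.2.2), each orbit is open in its fiber, and hence is the whole fiber. ∎

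### c. Principal torus bundles

**Lemma 1.3.** *Let $T$ be a torus and $B$ a simply connected manifold. A principal $T$-bundle over $B$ is determined up to isomorphism by the boundary map $\partial\colon\pi_2(B)\to\pi_1(T)$ of its homotopy sequence.*

*Proof.* Since $BT=K(\pi_1T,2)$, the universal coefficient and Hurewicz theorems give
$$[B,BT]=H^2(B;\pi_1T)=\operatorname{Hom}(\pi_2B,\pi_1T).$$
By naturality of the homotopy sequence, the classifying map of a bundle corresponds to $\partial$. Smooth principal bundles that are continuously isomorphic are smoothly isomorphic. ∎

## 2. Proof of Theorem A

### d. The lifted fibration is principal

**Lemma 2.1.** *Let $f\colon SF(M)\to Y$ be a nilpotent fibration, $n\geq 3$, and let $P$ be the universal cover of $SF(M)$. Then a lift $\tilde f\colon P\to\tilde Y$ is a $G$-equivariant principal bundle with a connected nilpotent structure group.*

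*Proof.* Let $F=N/\Gamma$ be the fiber. Let $\mathcal A\to Y$ be the principal $\operatorname{Aff}(F)$-bundle associated with $f$. Its points are the affine diffeomorphisms $\phi\colon F\to f^{-1}(y)$, $y\in Y$. The group $G$ acts on $\mathcal A$ by composition on the left, and $N$ acts by composition with translations on the right. These actions commute, and the action of $N$ is locally free.

By §1a, the map $\phi\mapsto\phi(o)$ is a $G$-equivariant covering $\mathcal A\to SF(M)$. So $P$ is also the universal cover of a component $\mathcal A_0$ of $\mathcal A$, and it carries commuting actions of $G$ and $N$. By Lemma 1.2, applied to $\mathcal A_0\to Y$, the map $\tilde f$ is a $G$-equivariant fiber bundle whose fibers are the $N$-orbits.

Suppose $a\in N$ fixes a point of $P$. Then it fixes a point of the principal bundle $\mathcal A$, so it acts trivially on $\mathcal A$. It therefore acts on $P$ as a deck transformation with a fixed point, that is, trivially. Thus, if $\Lambda$ is the kernel of the action on $P$, the group $N/\Lambda$ acts freely and transitively on each fiber of $\tilde f$. ∎

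### e. Splitting off a Euclidean factor

**Lemma 2.2.** *Let $P\to B$ be a $G$-equivariant principal $H$-bundle, where $H$ is connected and nilpotent. Then there are a $G$-equivariant principal torus bundle $E\to B$ and a $G$-equivariant diffeomorphism*
$$P\cong E\times\mathbb R^m,$$
*where $G$ acts trivially on $\mathbb R^m$.*

*Proof.* We use induction on $\dim H$. If $H$ is a torus, take $E=P$. Otherwise Lemma 1.1 gives a surjective homomorphism $\chi\colon H\to\mathbb R$. Choose a one-parameter subgroup $a(t)$ with $\chi(a(t))=t$. The kernel $H'$ of $\chi$ is nilpotent. It is connected, because $(h,t)\mapsto h\,a(t)$ is a diffeomorphism $H'\times\mathbb R\to H$.

Consider functions $u\colon P\to\mathbb R$ satisfying
$$u(ph)=u(p)+\chi(h)\qquad (p\in P,\ h\in H).\tag{2.2.1}$$
In a local trivialization, $(b,h)\mapsto\chi(h)$ is such a function, so a partition of unity on $B$ produces a global one. Since $G$ commutes with $H$, the average $\int_G u(gp)\,dg$ also satisfies (2.2.1). We may therefore take $u$ to be $G$-invariant.

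By (2.2.1), $u$ is a submersion on each fiber, and $P'=u^{-1}(0)$ meets each fiber in exactly one $H'$-orbit. So $P'\to B$ is a $G$-equivariant principal $H'$-bundle. The map
$$P'\times\mathbb R\to P,\qquad (p,t)\mapsto p\,a(t),$$
is $G$-equivariant and has the smooth inverse $p\mapsto\big(p\,a(-u(p)),\,u(p)\big)$. Now apply the induction hypothesis to $P'$. ∎

### f. Comparing the torus bundles

**Lemma 2.3.** *Let $B$ be a simply connected $G$-manifold, and let $E_j\to B$, $j=1,2$, be $G$-equivariant principal bundles whose structure groups $T_j$ are tori. If each $E_j$ is simply connected and each $\pi_2(E_j)$ is a torsion group, then $E_1$ and $E_2$ are $G$-equivariantly diffeomorphic.*

*Proof.* Consider the exact sequences
$$\pi_2(E_j)\longrightarrow\pi_2(B)\xrightarrow{\ \partial_j\ }\pi_1(T_j)\longrightarrow 0 .$$
Since $\pi_1(T_j)$ is torsion free, the kernel of each $\partial_j$ is the torsion subgroup of $\pi_2(B)$. Hence $\partial_1$ and $\partial_2$ differ by an isomorphism $\pi_1(T_1)\to\pi_1(T_2)$, and this is induced by an isomorphism of tori. Use it to identify $T_1=T_2=T$, so that $\partial_1=\partial_2$. Lemma 1.3 then gives an isomorphism $\phi\colon E_1\to E_2$ of principal $T$-bundles over $B$.

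It remains to make $\phi$ equivariant. For $p\in E_1$ over $b\in B$, define $c(g,b)\in T$ by
$$\phi(gp)=g\,\phi(p)\,c(g,b).$$
This does not depend on $p$, because $T$ is abelian. Computing $\phi(ghp)$ in two ways gives $c(gh,b)=c(g,hb)\,c(h,b)$.

Fix $b_0\in B$. As $G\times B$ is simply connected, we can write $c=\exp\gamma$ for a smooth map $\gamma\colon G\times B\to\mathfrak t$ with $\gamma(e,b_0)=0$. Then
$$\gamma(gh,b)=\gamma(g,hb)+\gamma(h,b).\tag{2.3.1}$$
Indeed, the difference of the two sides is continuous on the connected space $G\times G\times B$, takes values in the discrete group $\ker\exp$, and vanishes at $(e,e,b_0)$.

Put $\beta(b)=\int_G\gamma(g,b)\,dg$. Integrating (2.3.1) in $g$ gives $\beta(b)=\beta(hb)+\gamma(h,b)$. The bundle isomorphism $\psi(p)=\phi(p)\exp\beta(b)$ therefore satisfies
$$\psi(hp)=h\,\phi(p)\exp\big(\gamma(h,b)+\beta(hb)\big)=h\,\psi(p)\qquad(h\in G).$$
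So $\psi$ is the required diffeomorphism. ∎

**Proof of Theorem B.** Let $P_j$ be the universal cover of $SF(M_j)$. By Lemmas 2.1 and 2.2,
$$P_j\cong E_j\times\mathbb R^{m_j}\qquad\text{as $G$-manifolds},$$
where $E_1$ and $E_2$ are $G$-equivariant principal torus bundles over the same simply connected $G$-manifold $\tilde Y$.

Each $E_j$ is homotopy equivalent to $P_j$, so it is simply connected. Since $\pi_2(SO(n))=0$, the group $\pi_2(E_j)\cong\pi_2(SF(M_j))$ injects into $\pi_2(M_j)$ and is therefore a torsion group. By Lemma 2.3, $E_1$ and $E_2$ are $G$-equivariantly diffeomorphic. As $\dim P_1=\dim P_2$, we have $m_1=m_2$. Hence there is a $G$-equivariant diffeomorphism $P_1\to P_2$.

By Lemma 1.2, applied to $SF(M_j)\to M_j$, there are fiber bundles $P_j\to\tilde M_j$ whose fibers are the $G$-orbits. The equivariant diffeomorphism and its inverse descend to mutually inverse smooth maps between $\tilde M_1$ and $\tilde M_2$. ∎

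**Proof of Theorem A.** For $n\le2$ the only possible universal covers are $\mathbb R$, $\mathbb R^2$ and $S^2$, so let $n\ge3$. If the theorem fails, there is a sequence $M_i$ satisfying its hypotheses whose universal covers are pairwise nondiffeomorphic.

Replace each nonorientable $M_i$ by its orientation cover. This preserves $\tilde M_i$, $\pi_2(M_i)$ and the curvature bound, and the new diameter is at most $4d$. The manifolds $M_i$ are pairwise nondiffeomorphic, so Theorem 0.1 forces $\operatorname{vol}(M_i)\to0$. By Theorem 0.3, the oriented frame bundles of two of them admit nilpotent fibrations over the same $SO(n)$-manifold. By Theorem B, these two have diffeomorphic universal covers, a contradiction. ∎

## References

[Ab] H. Abels, *Parallelizability of proper actions, global $K$-slices and maximal compact subgroups*, Math. Ann. **212** (1974), 1–19.

[BT] O. Baues and W. Tuschmann, *Seifert fiberings and collapsing of infrasolv spaces*, arXiv:1209.2450.

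[Ch] J. Cheeger, *Finiteness theorems for Riemannian manifolds*, Amer. J. Math. **92** (1970), 61–74.

[CFG] J. Cheeger, K. Fukaya and M. Gromov, *Nilpotent structures and invariant metrics on collapsed manifolds*, J. Amer. Math. Soc. **5** (1992), 327–372.

[DL] C. Dong and Y. Li, *Non-collapsing of Ricci shrinkers with bounded curvature*, arXiv:2412.13546.

[FR1] F. Fang and X. Rong, *Positive pinching, volume and second Betti number*, Geom. Funct. Anal. **9** (1999), 641–674.

[FR2] F. Fang and X. Rong, *The second twisted Betti number and the convergence of collapsing Riemannian manifolds*, Invent. Math. **150** (2002), 61–109.

[Fu1] K. Fukaya, *A boundary of the set of the Riemannian manifolds with bounded curvatures and diameters*, J. Differential Geom. **28** (1988), 1–21.

[Fu2] K. Fukaya, *Collapsing Riemannian manifolds to ones with lower dimension II*, J. Math. Soc. Japan **41** (1989), 333–356.

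[GK] K. Grove and H. Karcher, *How to conjugate $C^1$-close group actions*, Math. Z. **132** (1973), 11–20.

[HY] A. Hattori and T. Yoshida, *Lifting compact group actions in fiber bundles*, Japan. J. Math. (N.S.) **2** (1976), 13–25.

[JL] Z. Jiang and Y. Liu, *Cyclic quotients and Berger's uniform pinching problem*, arXiv:2612.43742.

[Pe] S. Peters, *Cheeger's finiteness theorem for diffeomorphism classes of Riemannian manifolds*, J. Reine Angew. Math. **349** (1984), 77–82.

[PT] A. Petrunin and W. Tuschmann, *Diffeomorphism finiteness, positive pinching, and second homotopy*, Geom. Funct. Anal. **9** (1999), 736–774.

[RY] X. Rong and X. Yao, *A generalized $\pi_2$-diffeomorphism finiteness theorem*, arXiv:2002.12737.

[St] T. E. Stewart, *Lifting group actions in fibre bundles*, Ann. of Math. **74** (1961), 192–198.

[Wa] J. Wang, *Topology of Gromov–Hausdorff limits of universal covers*, arXiv:2612.20805.
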